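\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Hom}{Hom}
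\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{tr}

\title[A Tamagawa Number Formula without Taming Modules]{An Equivariant Tamagawa Number Formula without Taming Modules and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/F$ be a finite Galois extension of global function fields, with group $G$, and let $E$ be an Anderson module over the ring of integers of $F$. In the equivariant Tamagawa number formula of Green and Popescu, $\cO_K$ has to be replaced by a projective ``taming module'' as soon as a finite prime is wildly ramified. We prove a formula for every Galois- and Frobenius-stable lattice in $\cO_K$, with no condition on $G$ or on the ramification. In particular, it applies to $\cO_K$ itself and to its complete Euler product. The formula lives over an endomorphism algebra, which can be taken to be the group ring in the tame case. We show that the group ring cannot serve in the wild case. We deduce the formula from one with coefficients in an arbitrary associative $\Fq$--algebra, not assumed commutative or noetherian, which we prove by passing to a free algebra. As a further application, for abelian $G$ we obtain a companion formula at every finite place.
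\end{abstract}

\maketitle

\section{Introduction}

\subsection{The arithmetic data}
Let $k$ be a global function field of characteristic $p$ with field of constants $\Fq$. Fix a place $\infty$ of $k$ and let $A$ be the ring of functions regular away from it. The setting of Green and Popescu \cite{GP} is $A=\Fq[t]$. We write $k_\infty$, $\cO_\infty$, $\fm$ for the completion at $\infty$, its valuation ring and its maximal ideal, and $\C_\infty$ for a completed algebraic closure of $k_\infty$.

Let $F/k$ be a finite extension and $K/F$ a finite Galois extension, with arbitrary group $G$. Let $\cO_F$ and $\cO_K$ be the integral closures of $A$. Put $K_\infty=K\otimes_kk_\infty$ and $F_\infty=F\otimes_kk_\infty$, with their sup norms. The letter $v$ denotes a maximal ideal of $\cO_F$, and $\deg v=[\cO_F/v:\Fq]$. We let $\fr_v$ be the product of the primes of $\cO_K$ above $v$, so that $v\cO_K=\fr_v^{e_v}$, and we put $\kappa_v=\cO_K/\fr_v$.

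Unmarked tensor products are over $\Fq$. An \emph{algebra} $\Lambda$ is any associative unital $\Fq$--algebra, and $\Lambda$--modules are right modules. Let $W$ be a finite dimensional normed $k_\infty$--space and $Y$ an $\Fq$--space. Then $W\hot Y$ is the space of sums $\sum w_b\otimes b$, with $b$ running over a basis of $Y$ and $w_b\to0$, normed by $\max\|w_b\|$. We put
\[\Lambda_A=A\otimes\Lambda,\qquad \Lambda_\infty=k_\infty\hot\Lambda,\qquad \Lambda^\circ=\{y\in\Lambda_\infty:\|y\|\le1\}.\]
Since $A\cap\fm=0$, we have
\begin{equation}\label{E:discrete}
\Lambda_A\cap\fm\Lambda^\circ=0.
\end{equation}

\subsection{The relevant modules}
Let $\Mat_n(\cO_F)\{\tau\}$ be the twisted polynomial ring in the $q$--power Frobenius $\tau$.

\begin{definition}
An \emph{Anderson module} $E$ of dimension $n$ over $\cO_F$ is an $\Fq$--algebra morphism $\phi:A\to\Mat_n(\cO_F)\{\tau\}$ whose constant term $d\phi$ has the property that $d\phi_a-a$ is nilpotent for all $a\in A$.
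\end{definition}

For $A=\Fq[t]$ these are the $t$--modules. We fix $E$, and do not assume that it is abelian. For an $\cO_F\{\tau\}$--module $N$, we write $E(N)$ and $\Lie_E(N)$ for $N^n$ with $A$ acting through $\phi$ and $d\phi$, respectively.

We also fix a nonconstant $T\in A$ for which $d\phi_T$ is the scalar $T$. The $p^n$--th power of any nonconstant element will do. Choose an integer $\ell\ge\max(1,\deg_\tau\phi_T)$ and put
\[N_v=\lceil-\operatorname{ord}_\infty(T)\cdot\deg v/\ell\,\rceil .\]
These positive integers tend to infinity with $v$, and they do not depend on $K$.

There is a unique series $\Exp=\sum_{i\ge0}c_i\tau^i$, with $c_i\in\Mat_n(F)$ and $c_0=1$, such that $\Exp\circ\, d\phi_a=\phi_a\circ\Exp$ for all $a$. It satisfies $\|c_i\|^{1/q^i}\to0$. (Apply \cite[\S2.1]{And} to $\phi_T$, and note that a series commuting with $T$ is constant.) Its formal inverse is denoted by $\Log$.

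\begin{definition}\label{D:lattice}
A \emph{$\tau$--lattice} over an algebra $\Lambda$ is an $\cO_F\otimes\Lambda$--module $M$ with a $\Lambda$--linear map $\tau:M\to M$, satisfying $\tau(ay)=a^q\tau(y)$ for $a\in\cO_F$, such that:
\begin{enumerate}
\item $M$ has no $\cO_F$--torsion, and $F\otimes_{\cO_F}M$ is projective over $F\otimes\Lambda$;
\item there is an exact sequence $0\to M_1\to M_0\to M\to0$, with $M_0$ and $M_1$ finitely generated and projective over $\cO_F\otimes\Lambda$.
\end{enumerate}
We call $M$ \emph{projective} if it is projective over $\cO_F\otimes\Lambda$. We write $M/v=M/vM$ and $M_\infty=M\otimes_{\cO_F\otimes\Lambda}(F_\infty\hot\Lambda)$.
\end{definition}

The map $\tau$ extends to $M_\infty$, with a bound $\|\tau y\|\le c\|y\|^q$. Hence $\Exp$ converges there and gives a $\Lambda_A$--linear map $\Lie_E(M_\infty)\to E(M_\infty)$.

By a \emph{lattice in $\cO_K$} we mean an $\cO_F\{\tau\}[G]$--submodule $\cM$ of finite index. A taming module, in the sense of \cite{FGHP,GP}, is a lattice which is $\cO_F[G]$--projective and agrees with $\cO_K$ at the tame primes. By Noether's theorem, $\cO_K$ is not projective if some finite prime is wildly ramified. In that case we keep $\cO_K$ and change the algebra.

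\begin{definition}
A finite $\Fq[G]$--module $X$ is \emph{adapted} to $\cM$ if, as an $\Fq[G]$--module, $\cM$ is a direct summand of a direct sum of copies of $X$. We put $\Lambda_X=\End_G(X)$. For every $\Fq[G]$--module $N$ we put $N_X=\Hom_G(X,N)$, which is a $\Lambda_X$--module.
\end{definition}

The functor $N\mapsto N_X$ is Auslander's projectivization \cite[II.2]{ARS}. Borne \cite{Borne} used this kind of construction for the coherent cohomology of wildly ramified covers. If $\cM$ is a taming module, then $X=\Fq[G]$ is adapted to it. For this $X$, the $\Lambda_X$--modules are the left $\Fq[G]$--modules, and $\cM_X=\cM$.

\subsection{The special $L$--values}
Let $\cK(\Lambda)$ be the relative group $K_0(\Lambda_A,\Lambda_\infty)$, written multiplicatively. It sits in an exact sequence
\begin{equation}\label{E:K}
K_1(\Lambda_A)\to K_1(\Lambda_\infty)\xrightarrow{\ \partial\ }\cK(\Lambda)\to K_0(\Lambda_A).
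\end{equation}
Two perfect complexes $L,L'$ over $\Lambda_A$, together with an isomorphism between their derived extensions of scalars to $\Lambda_\infty$, have an index $[L:L']\in\cK(\Lambda)$. If $B$ is perfect and $B\Lot_{\Lambda_A}\Lambda_\infty=0$, we put $|B|=[B:0]$. We use the following standard properties of determinant functors (see \cite[\S2]{BF} and \cite[\S1.2]{FK}).
\begin{itemize}
\item The index is transitive, and it is multiplicative in compatible short exact sequences. For $L=\Lambda_A^m$ and $g\in\GL_m(\Lambda_\infty)$ we have $[L:gL]=\partial g$.
\item Let $Y$ be a $(\Lambda,\Lambda')$--bimodule which is finitely generated and projective over $\Lambda'$. Then $-\Lot_\Lambda Y$ induces a homomorphism $Y_*:\cK(\Lambda)\to\cK(\Lambda')$, compatible with indices and with $\partial$.
\item For commutative $\Lambda$ there is a natural homomorphism $\Det$ from $\cK(\Lambda)$ to the group of invertible $\Lambda_A$--submodules of $\Lambda_\infty$. It sends $\partial g$ to $\det(g)\Lambda_A$. It sends $|B|$ to $\Fitt_{\Lambda_A}(B)$ when $B$ is a module of projective dimension at most $1$.
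\end{itemize}
Let $\cU^N\subseteq\cK(\Lambda)$ be the subgroup of classes $\partial g$, where $g$ is a square matrix over $\Lambda^\circ$ congruent to $1$ modulo $\fm^N$. These subgroups define a topology on $\cK(\Lambda)$, in which limits are unique modulo $\bigcap_N\cU^N$. In the commutative case, $\Det$ is trivial on this intersection by \eqref{E:discrete}.

\begin{definition}
If $B$ is an $(\cO_F\{\tau\},\Lambda)$--bimodule which is perfect over $\Lambda$, we put $\cE(B)=|\Lie_E(B)|\,/\,|E(B)|$. The special $L$--value of a $\tau$--lattice $M$ is the Euler product
\[\Theta^{E}(M)=\prod_v\cE(M/v)=\prod_v\frac{|\Lie_E(M/v)|}{|E(M/v)|}.\]
\end{definition}

The factors are defined by Lemma \ref{L:perfect} and Proposition \ref{P:complex} below. Convergence is part of our main results. Note that $\cE$ is multiplicative in short exact sequences, and that $\cE(B)=1$ if $\tau B=0$.

\subsection{Complexes of units and volumes}
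For a $\tau$--lattice $M$, consider the complex
\[C(M)=\bigl[\Lie_E(M_\infty)\xrightarrow{\ \Exp\ }E(M_\infty)/E(M)\bigr],\]
placed in degrees $0$ and $1$. Its cohomology groups are Taelman's unit module $U(E/M)$ and class module $H(E/M)$. We use the same notation for lattices in $\cO_K$. If $\Fq[G]$ is a summand of $X$, the corresponding idempotent of $\Lambda_X$ cuts out of $C(\cM_X)$ the complex $C(\cM)$ with its $G$--action.

We show in \S\ref{S:units} that $C(M)$ and $\Lie_E(M)$ are perfect, and that their natural maps to $\Lie_E(M_\infty)$ become isomorphisms over $\Lambda_\infty$. Given a third complex $L_0$ of this kind, define the volumes of $E(M_\infty)/E(M)$ and $\Lie_E(M_\infty)/\Lie_E(M)$ to be $[L_0:C(M)]$ and $[L_0:\Lie_E(M)]$. Their quotient
\[\chi(M)=\frac{\Vol(E(M_\infty)/E(M))}{\Vol(\Lie_E(M_\infty)/\Lie_E(M))}=[\Lie_E(M):C(M)]\]
does not depend on $L_0$.

\begin{remark}\label{R:compare}
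Suppose that $A=\Fq[t]$, that $G$ is abelian and that $\cM$ is a taming module. An admissible lattice $L'$, in the sense of \cite{GP}, gives a surjection $E(K_\infty)/E(\cM)\to\Lie_E(K_\infty)/L'$ with finite, cohomologically trivial kernel $B$. Its composite with $\Exp$ is the natural projection. Hence $\chi(\cM)=[\Lie_E(\cM):L']\cdot|B|$, and the monic generator of $\Det\chi(\cM)$ is the quotient of volumes in \cite{GP}.
\end{remark}

\subsection{Main results}
Our first theorem removes the taming hypothesis from the main theorem of \cite{GP}.

\begin{theorem}[ETNF without taming modules]\label{T:wild}
Let $K/F$ be any finite Galois extension and $\cM$ any lattice in $\cO_K$, for instance $\cO_K$ itself.
\begin{enumerate}
\item Modules $X$ adapted to $\cM$ exist. For each of them, $\cM_X$ is a $\tau$--lattice over $\Lambda_X$, and in $\cK(\Lambda_X)$ we have the convergent product
\[\prod_v\frac{|\Lie_E(\cM_X/v)|}{|E(\cM_X/v)|}=\frac{\Vol\bigl(E((K_\infty)_X)/E(\cM_X)\bigr)}{\Vol\bigl(\Lie_E((K_\infty)_X)/\Lie_E(\cM_X)\bigr)}.\]
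\item Let $\cM=\cO_K$, and choose $X$ adapted also to the finitely many ideals $\fr_v^i$ with $0<i<e_v$. Then at every prime $v$, wild or not, the Euler factor is that of the residue fields above $v$:
\[\cE(\cM_X/v)=\frac{|\Lie_E((\kappa_v)_X)|}{|E((\kappa_v)_X)|}.\]
\item Let $\rho$ be a finite dimensional representation of $G$ over a finite extension $\mathbb F$ of $\Fq$, and let $Y=\Hom_G(\rho,X)$. Then $Y_*$ carries the formula in (1), factor by factor, to the formula for the $\tau$--lattice $\Hom_G(\rho,\cM)$ over $\mathbb F$.
\end{enumerate}
\end{theorem}

Taking $\rho=\Fq[G/H]$ in (3), we see that the single identity for $\cO_K$ specializes to the complete class number formula of every intermediate field $K^H$. No identity over the group ring can do this in the wild case. To make this precise, let $\nu_H:K_0(A[G],k_\infty[G])\to\cK(\Fq)$ be induced by taking $H$--invariants of projective modules.

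\begin{proposition}[the group ring does not suffice]\label{P:nogo}
Let $A=\Fq[t]$, and suppose that a finite prime is wildly ramified in $K/F$. Then there is a rank one Drinfeld module $E$ with coefficients in $\cO_F$ for which no $c\in K_0(A[G],k_\infty[G])$ satisfies $\nu_H(c)=\Theta^E(\cO_{K^H})$ for all subgroups $H$ of $G$.
\end{proposition}

Theorem \ref{T:wild} rests on a formula in which nothing is assumed about the algebra of coefficients.

\begin{theorem}[ETNF over an arbitrary algebra]\label{T:main}
Let $\Lambda$ be any associative $\Fq$--algebra and $M$ a $\tau$--lattice over $\Lambda$. There are an integer $m$ and matrices $\theta_v\in\GL_m(\Lambda^\circ)$, with
\[\theta_v\equiv1\bmod\fm^{N_v},\qquad \partial\theta_v=\frac{|\Lie_E(M/v)|}{|E(M/v)|},\]
such that, for every enumeration of the primes, we have in $\cK(\Lambda)$
\[\partial\Bigl(\prod_v\theta_v\Bigr)=\frac{\Vol(E(M_\infty)/E(M))}{\Vol(\Lie_E(M_\infty)/\Lie_E(M))}.\]
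In particular, $\Theta^E(M)$ converges to $\chi(M)$. The product over any finite set containing all $v$ with $N_v<N$ is congruent to $\chi(M)$ modulo $\cU^N$.
\end{theorem}

The error bound is independent of $\Lambda$ and $M$. If $\Lambda$ is commutative, \eqref{E:discrete} shows that $\det\theta_v$ is the unique generator of $\Det\cE(M/v)$ in $1+\fm\Lambda^\circ$. The product of these generators then generates $\Det\chi(M)$.

\begin{remark}[earlier work]
Taelman \cite{T12} proved the class number formula for Drinfeld $\Fq[t]$--modules. Fang \cite{Fang} and Demeslay \cite{Dem} extended it to $t$--modules. For general $A$ and trivial $G$ it is due, in increasing generality, to Mornev \cite{Mor}, to Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT}, and to Caruso, Gazda and Lucas \cite{CGL}.

For $A=\Fq[t]$, equivariant formulas allowing $p$ to divide $|G|$ were proved in \cite{FGHP,GP,Bea} for abelian $G$. De Frutos-Fern\'andez, Mac\'ias Castillo and Mart\'inez Marqu\'es \cite{FMM} treated Drinfeld modules and arbitrary $G$. All four papers require a projective lattice. The main theorems of \cite{FGHP,GP,FMM} are instances of the case $X=\Fq[G]$ above (Remarks \ref{R:compare} and \ref{R:FMM}). For a wild extension, the formula for $\cO_K$ and the formula for a taming module are separate cases of Theorem \ref{T:wild}. We do not claim that the first implies the second.

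Theorem \ref{T:main} also covers integral families. For example, let $A=\Fq[t]$ and $M=\cM_X[z,t_1,\dots,t_s]$, with $\tau$ replaced by $z\prod_i(t_i-t)\,\tau$. This gives an equivariant formula for $L$--series of Pellarin type over $\Lambda_X[z,t_1,\dots,t_s]$. By comparison, the formulas of \cite{Dem}, \cite{Bea} and \cite{CGL} have coefficients in $\Fq(t_1,\dots,t_s)$, $\Fq(z)[G]$ and $\Fq[z]$, respectively.
\end{remark}

Our last theorem is an application of such a family. Let $G$ be abelian and let $\fp$ be a maximal ideal of $A$. Let $S$ be a finite set of primes of $\cO_F$ containing the wild primes and those above $\fp$. For $v\notin S$, let $\tau$ act on $B_v=(\cO_K/v)[z]$ as $z$ times the $z$--linear Frobenius. We show in \S\ref{S:finite} that $\Det\cE(B_v)^{-1}$ has a unique generator $P_v(z)\in1+z\,k[G][z]$ congruent to $1$ modulo $\fm$, and that
\[\Theta_S(z)=\prod_{v\notin S}P_v(z)^{-1}\]
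converges in $k[G][[z]]$. We also recall there the $\fp$--adic logarithm $\Log_\fp:E(\cO_K)\to\Lie_E(K)\otimes_kk_\fp$. Determinants are taken with respect to a fixed basis of $\Lie_E(K)$, which is $k[G]$--free of rank $r=n[F:k]$.

\begin{theorem}[the formula at finite places]\label{T:finite}
The series $\Theta_S(z)$ converges at $z=1$ both in $k_\infty[G]$ and in $k_\fp[G]$, to values $\Theta_{S,\infty}$ and $\Theta_{S,\fp}$. For all $u_1,\dots,u_r\in U(E/\cO_K)$ there is a unique $c\in k[G]$ such that
\begin{align*}
\det(u_1,\dots,u_r)&=c\,\Theta_{S,\infty},\\
\det(\Log_\fp\Exp u_1,\dots,\Log_\fp\Exp u_r)&=c\,\Theta_{S,\fp}.
\end{align*}
\end{theorem}

For trivial $G$ and $A=\Fq[t]$, a $\fp$--adic class formula is due to Lucas \cite{Lucas}; see also \cite{CGL}.

\medskip
The proofs use no nuclear operators and no trace formula. In \S\ref{S:units} we give a finite model for $C(M)$. In \S\ref{S:free} we prove the formula over $\Fq[z]$. We then show that, over a free algebra, the classes of interest are determined by their determinants in matrix representations over $\Fq[z]$. In \S\ref{S:main} we reduce an arbitrary $\tau$--lattice to $\tau$--lattices over a free algebra, and prove the results stated above.

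\section{The Complex of Units}\label{S:units}

The ring $A$ is finite and free over $\Fq[T]$, and $\infty$ is the only pole of $T$. So extending scalars from $\Lambda_A$ to $\Lambda_\infty$ is the same as extending them from $\Lambda[T]$ to $\Lambda((T^{-1}))$. Below, $Z$ is a variable, and we identify $\Lambda[Z]$ with $\Lambda[T]$.

\begin{lemma}\label{L:perfect} The following hold for every algebra $\Lambda$.
\begin{enumerate}
\item Let $R$ be $A$ or $\cO_F$. An $R\otimes\Lambda$--module which is $\Lambda$--projective has projective dimension at most $1$.
\item A complex of $\Lambda_A$--modules which is perfect over $\Lambda[T]$ is perfect over $\Lambda_A$.
\item A $\Lambda_A$--module $B$ which is perfect over $\Lambda$ is perfect over $\Lambda_A$, and $B\Lot_{\Lambda_A}\Lambda_\infty=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\operatorname{Spec}R$ is a smooth curve over $\Fq$, the kernel $I$ of $R\otimes R\to R$ is an invertible ideal. For a module $B$ as in (1), the sequence $0\to I\otimes_RB\to R\otimes B\to B\to0$ is therefore a projective resolution.

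(2) Let $B$ be the complex. Put $\delta=T\otimes1-1\otimes T$ and $A'=(A\otimes A)/\delta$. As $\delta$ acts as zero on $A$, we have in the derived category of $A\otimes A$
\[[\,I/\delta I\to A'\,]\simeq A\Lot_{A\otimes A}A'\simeq A\oplus A[1].\]
Apply $-\Lot_AB$. The complex $A'\otimes_AB=A\otimes_{\Fq[T]}B$ is perfect over $\Lambda_A$. So is $(I/\delta I)\otimes_AB$, because $I/\delta I$ is finitely generated and projective over $A'$. Hence $B\oplus B[1]$ is perfect, and so is $B$.

(3) Let $f$ denote the action of $T$ on $B$. Over $\Lambda[Z]$, the module $B$ is the cone of $Z-f$ on $B[Z]$. Lift $f$ to a finite resolution of $B$ by finitely generated projective $\Lambda$--modules. Then $Z-f$ becomes invertible, term by term, over $\Lambda((Z^{-1}))$. Now apply (2).
\end{proof}

\begin{proposition}\label{P:complex}
Let $M$ be a $\tau$--lattice over $\Lambda$.
\begin{enumerate}
\item $C(M)$ and $\Lie_E(M)$ are perfect over $\Lambda_A$. Their maps to $\Lie_E(M_\infty)$ identify their derived extensions to $\Lambda_\infty$ with $\Lie_E(M_\infty)$. Each $M/v$ is perfect over $\Lambda$.
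\item The map $\tau$ lifts to any resolution as in Definition \ref{D:lattice}, and then
\[\chi(M)=\chi(M_0)/\chi(M_1),\qquad \cE(M/v)=\cE(M_0/v)/\cE(M_1/v).\]
\item Let $Y$ be a $(\Lambda,\Lambda')$--bimodule, finitely generated and projective over $\Lambda'$. Suppose that $M$ is $\Lambda$--projective and that $M'=M\otimes_\Lambda Y$ has no $\cO_F$--torsion. Then $M'$ is a $\tau$--lattice, $Y_*\chi(M)=\chi(M')$, and $Y_*\cE(M/v)=\cE(M'/v)$.
\end{enumerate}
\end{proposition}

The hypotheses of (3) hold whenever $M$ is projective. The finite model used in the proof is a variant of Taelman's shtuka description of the unit and class modules \cite{T11}.

\begin{proof}
First suppose that $M=\cO_F\otimes Y_0$ as a module, with $Y_0$ finitely generated and projective over $\Lambda$. The assertions about $\Lie_E(M)=\Lie_E(\cO_F)\otimes Y_0$ and about $M/v$ are clear. Put $V=\Lie_E(M_\infty)$ and $\cT=E(M_\infty)/E(M)$.

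Let $D\subset V$ be a closed ball around $0$, so small that $D\cap M^n=0$ and $\|\Exp y-y\|\le|T|^{-1}\|y\|$ on $D$. Put $D'=T^{-1}D$. Then $\Exp$ is a bijective isometry of $D$, whose inverse we denote by $\Log$. It induces the identity on $D/D'$, and $\phi_TD'=D$. View $D$ inside $\cT$ and put
\[Q=\cT/D,\qquad Q'=\cT/D'.\]
Each of these is the tensor product of a finite $\Fq$--space with $Y_0$, so it is finitely generated and projective over $\Lambda$. We have two maps $Q'\to Q$, namely the projection $\pi$ and $\phi_T$.

Consider the commutative diagram of $\Lambda[Z]$--modules
\[\begin{CD}
0@>>>D'[Z]@>{Z-T}>>D[Z]@>{Z\mapsto T}>>V@>>>0\\
@.@VV{\Exp}V@VV{\Exp}V@VV{\Exp}V\\
0@>>>\cT[Z]@>{Z-\phi_T}>>\cT[Z]@>{Z\mapsto\phi_T}>>\cT@>>>0.
\end{CD}\]
Its rows are exact. For the top row, note that $V=\bigcup T^iD$, and that if $(Z-T)\sum g_iZ^i=\sum f_iZ^i$ with all $f_i\in D$, then $g_i=T^{-1}(g_{i-1}-f_i)\in D'$ by induction. The first two vertical maps are injective, with cokernels $Q'[Z]$ and $Q[Z]$. So the total complex of the left square maps quasi-isomorphically both to $C(M)$ and to
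\[P=\bigl[Q'[Z]\xrightarrow{\ d=Z\pi-\phi_T\ }Q[Z]\bigr].\]
By Lemma \ref{L:perfect}(2), $C(M)$ is perfect.

Choose $\Lambda$--linear sections $s:Q\to\cT$ and $s':Q'\to\cT$. The maps $\beta=s\pi-s'$ and $\gamma=\phi_Ts'-s\phi_T$ send $Q'$ to $D$, and
\[(Z\beta+\gamma)+(Z-\phi_T)s'=s\circ d.\]
Thus $(Z\Log\beta+\Log\gamma,\,s')$ in degree $0$ and $s$ in degree $1$ form a section of the map from the total complex to $P$. We obtain a quasi-isomorphism $P\to C(M)$ whose component in degree $0$ is
\[\lambda=T\Log\beta+\Log\gamma:Q'[Z]\to V.\]
Now $T^{-1}(d,\lambda)$ maps $Q'[[T^{-1}]]$ to $Q[[T^{-1}]]\oplus D$. Modulo $T^{-1}$ it is $(\pi,\beta):Q'\to Q\oplus D/D'$. This is bijective, because $\beta$ induces $-1$ on $\ker\pi=D/D'$. By completeness, $(d,\lambda):Q'((T^{-1}))\to Q((T^{-1}))\oplus V$ is bijective. This proves (1) for such $M$.

For $Y$ as in (3), use the same radius for $M$ and $M'$, and use for $M'$ the sections induced by $s$ and $s'$. The model for $C(M')$ is then $P\otimes_\Lambda Y$. So the natural map $C(M)\Lot_\Lambda Y\to C(M')$ is a quasi-isomorphism, and it is compatible with the maps to $\Lie_E(M'_\infty)$. Since $M/v$ is $\Lambda$--projective, (3) follows for such $M$.

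A projective $\tau$--lattice becomes free after adding a projective module on which $\tau=0$. Perfectness and the isomorphisms just proved pass to direct summands. So (1) and (3) hold for projective $M$.

Finally, let $M$ be arbitrary. The Frobenius pullback of $M_0$ is projective, so $\tau$ lifts to $M_0$, and the lift preserves $M_1$. The resolution stays exact modulo $v$, since $M$ is torsion-free. It splits as a sequence of modules after tensoring with $F$, so it stays exact after applying $(-)_\infty$. Moreover $M\subseteq F\otimes_{\cO_F}M\subseteq M_\infty$. Hence $0\to C(M_1)\to C(M_0)\to C(M)\to0$ is exact, and (1) and (2) follow. If $M$ is $\Lambda$--projective, the resolution also stays exact after applying $-\otimes_\Lambda Y$. So (3) follows from (2) and the projective case.
\end{proof}

\begin{lemma}\label{L:shrink}
If $M$ is a projective $\tau$--lattice and $0\ne\xi\in A$, then
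\[\chi(M)=\chi(\xi M)\prod_{v\mid\xi}\cE(M/v).\]
\end{lemma}

\begin{proof}
The surjection $C(\xi M)\to C(M)$ has kernel $E(M/\xi M)$, placed in degree $1$. Hence $\chi(M)=\chi(\xi M)\,\cE(M/\xi M)$. Decompose $M/\xi M$ into its primary parts and filter these by the powers of $v$. For $i\ge1$, the map $\tau$ is zero on $v^iM/v^{i+1}M$, so only the quotients $M/v$ contribute.
\end{proof}

\section{Free Algebras and the Formula in One Variable}\label{S:free}

\subsection{One variable}
The next proposition is a twisted form of the class formula with a variable of \cite{ANT,CGL}. Its proof uses ideas from those papers, and the analysis of the Euler factors follows \cite[\S1]{CGL}. The deformation by $z$ goes back to \cite{AT}.

\begin{proposition}\label{P:onevar}
Let $\Lambda=\Fq[z]$ and $M=\cO_F^m[z]$. Let $\tau$ act as $z\tau_0$, where $\tau_0$ is a Frobenius-semilinear endomorphism of $\cO_F^m$. Suppose that $R,R_v\in1+z\fm\Lambda^\circ$ generate $\Det\chi(M)$ and $\Det\cE(M/v)$, respectively. Then $R_v\equiv1\bmod\fm^{N_v}$, and $R=\prod_vR_v$.
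\end{proposition}

\begin{proof}
The element $R_v^{-1}$ generates $\Fitt(E(M/v))\cdot\Fitt(\Lie_E(M/v))^{-1}$, and the second Fitting ideal is generated by a nonzero ideal of $A$. So $R_v^{-1}$ lies in $k[z]$, and it generates the Fitting ideal over $\C_\infty[z]$ of
\[W=E(M/v)\otimes_A\C_\infty.\]
This module is the quotient of $(\cO_F/v\otimes\C_\infty)^{mn}[z]$ by the images of all the operators $\phi_a\otimes1-1\otimes a$.

In an $\Fq$--basis, $\phi_T$ is a matrix over $\Fq[z]$ of degree at most $\ell$. Hence $\phi_T\otimes1-1\otimes T$ is invertible at every $z_0\in\C_\infty$ with $|z_0|<|T|^{1/\ell}$. So $W$ is finite dimensional, and the eigenvalues of the operator $\mu$ of multiplication by $z$ have absolute value at least $|T|^{1/\ell}$. Comparing constant terms gives
\[R_v^{-1}=\det(1-z\mu^{-1}\mid W).\]
The coefficient of $z^i$ in this polynomial has absolute value at most $|T|^{-i/\ell}$.

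The primitive idempotents of $\cO_F/v\otimes\C_\infty$ define a grading by $\mathbb Z/(\deg v)\mathbb Z$ for which $\tau_0$ has degree $1$. Give $z$ degree $-1$. Then every $\phi_a$ has degree $0$, so $W$ is graded and $\mu^{-1}$ has degree $1$. Hence $R_v^{-1}$ is a polynomial in $z^{\deg v}$. It follows that $R_v\equiv1$ modulo $\fm^{N_v}$ and modulo $z^{\deg v}$. So $\prod_vR_v$ converges both in norm and $z$--adically, to the same limit.

Fix $j\ge1$ and put $\overline M=M/z^jM$, a projective $\tau$--lattice over $\Fq[z]/z^j$. Choose $0\neq\xi\in A$, divisible by all $v$ with $\deg v<j$, such that $\xi c_i$ is integral for $i<j$. The operator $\Exp-1$ is nilpotent on $\overline M_\infty^{\,n}$ and preserves $(\xi\overline M)^n$. So $\Exp$ is bijective on both of these, and $\chi(\xi\overline M)=1$.

By Lemma \ref{L:shrink} and Proposition \ref{P:complex}(3), the images of $R$ and $\prod_{v\mid\xi}R_v$ modulo $z^j$ generate the same $A[z]/z^j$--module. Their quotient thus lies in $A[z]/z^j$. It is congruent to $1$ modulo $\fm$, so it equals $1$ by \eqref{E:discrete}. Hence $R\equiv\prod_vR_v\bmod z^j$ for every $j$.
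\end{proof}

\subsection{The free algebra}
Let $\cF=\Fq\langle x_1,\dots,x_s\rangle$ be the free associative algebra. The elements of $\cF_\infty$ are the series $\sum_wa_ww$, indexed by words, with $a_w\in k_\infty$ tending to $0$. Let $\varepsilon$ be the augmentation $x_i\mapsto0$. Call a square matrix $g$ over $\cF^\circ$ \emph{normalized} if $g\equiv1\bmod\fm$ and $\varepsilon(g)=1$. By Gaussian elimination, a normalized matrix has the same class in $K_1(\cF_\infty)$ as a normalized element of $\cF^\circ$.

We need Gersten's theorem \cite{Ger} that $K_0(R)\to K_0(R\langle x_1,\dots,x_s\rangle)$ is an isomorphism for every regular noetherian ring $R$. We use it for $R=A$.

\begin{proposition}[normalized representatives]\label{P:lift}
If $c\in\cK(\cF)$ and $\varepsilon_*c=1$, then $c=\partial g$ for a normalized $g\in\cF^\circ$.
\end{proposition}

\begin{proof}
By Gersten's theorem, $c$ maps to zero in $K_0(\cF_A)$. By \eqref{E:K}, $c=\partial g$ for an invertible matrix $g$ over $\cF_\infty$. Since $\partial\varepsilon(g)=\varepsilon_*c=1$, we may replace $g$ by $g\,\varepsilon(g)^{-1}$ and assume that $\varepsilon(g)=1$. It remains to show that the class of $g$ in $K_1(\cF_\infty)$ is a product of classes of normalized matrices and their inverses.

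If $g'$ is a long enough truncation of $g$, then $g^{-1}g'$ is normalized. So we may assume that $g$ is a polynomial. Next we apply Higman's linearization \cite{Hig}. An invertible matrix $h+ab$ has the same class as $\left(\begin{smallmatrix}h&a\\-b&1\end{smallmatrix}\right)$. Use this repeatedly, with $ab$ a term of degree at least $2$ and $a,b$ of positive degree. We arrive at
\[g=1-\sum_iB_ix_i,\qquad B_i\in\Mat_m(k_\infty).\]
The inverse of $g$ as a formal series is $\sum_wB_ww$, where $B_w$ is the product of the $B_i$ along $w$. Since $g$ is invertible over $\cF_\infty$, we have $B_w\to0$.

Therefore $L=\sum_wB_w\cO_\infty^m$ is an $\cO_\infty$--lattice stable under all the $B_i$, and $B_wL\subseteq\fm L$ for all long words $w$. So the $B_i$ are simultaneously strictly upper triangular in some basis of $L/\fm L$. Lift this basis to $L$ and conjugate $g$ accordingly. Then $g$ has entries in $\cF^\circ$ and is unipotent upper triangular modulo $\fm$. It is thus the product of a unipotent triangular matrix, whose class is trivial, and a normalized matrix.
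\end{proof}

A \emph{test representation} is an algebra morphism $\sigma:\cF\to\Mat_m(\Fq[z])$ of the form $x_i\mapsto zb_i$, with $b_i\in\Mat_m(\Fq)$. It extends to $\cF_\infty$ and does not increase norms. For $y=(y_1,\dots,y_s)$ with $y_i\in\fm\cF^\circ$, put
\[\psi(y)=\prod_{i=1}^s(1+x_iy_i)(1+y_ix_i)^{-1}.\]
This element is normalized. Its class in $K_1(\cF_\infty)$ is trivial, because $1+ab$ and $1+ba$ have the same class. Likewise $\det\sigma(\psi(y))=1$ for all $\sigma$. For the role of such elements in $K_1$, compare \cite{She}. The use of cyclic words in the next proof is as in Amitsur's formula \cite{Ami}.

\begin{proposition}[detection by determinants]\label{P:detect}
Let $g\in\cF^\circ$ be normalized and let $1\le N\le\infty$, where $\fm^\infty=0$. Suppose that $\det\sigma(g)\equiv1\bmod\fm^N$ for all test representations $\sigma$. Then $\psi(y)^{-1}g\equiv1\bmod\fm^N$ for some $y$.
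\end{proposition}

\begin{proof}
We construct $y$ by successive approximation, starting from $y=0$. Suppose that $\psi(y)^{-1}g=1+f$, with $f\in\fm^j\cF^\circ$ and $1\le j<N$. Taking determinants gives $\tr\sigma(f)\equiv0\bmod\fm^{j+1}$ for all $\sigma$. Modulo $\fm^{j+1}$, the element $f$ is a finite sum $\sum f_ww$ over nonempty words.

Write a given nonempty word as $u^e$, where $u=x_{i_1}\cdots x_{i_m}$ is not a proper power. Define $\sigma$ by letting $b_i$ be the sum of the matrix units in the positions $(h,h+1)$, over those $h\in\mathbb Z/m\mathbb Z$ with $i_h=i$. The $m$ cyclic rotations of $u$ are distinct. Hence, for a word $w$ of length $me$,
\[\tr\sigma(w)=\begin{cases}z^{me}&\text{if $w$ is a cyclic rotation of $u^e$,}\\0&\text{otherwise.}\end{cases}\]
Looking at the coefficient of $z^{me}$ in $\tr\sigma(f)$, we find that the $f_w$ sum to zero over every rotation class of words. The difference of two rotations of a word is a sum of elements $x_iw'-w'x_i$. Therefore
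\[f\equiv\sum_i(x_iy_i'-y_i'x_i)\bmod\fm^{j+1},\qquad\text{with }y_i'\in\fm^j\cF^\circ.\]
Since $y\equiv0\bmod\fm$, we get $\psi(y+y')\equiv\psi(y)(1+f)=g\bmod\fm^{j+1}$. This completes the inductive step. If $N=\infty$, the successive values of $y$ converge, and their limit satisfies $\psi(y)=g$.
\end{proof}

\section{Main Results}\label{S:main}

\subsection{The formula over an arbitrary algebra}

\begin{proof}[Proof of Theorem \ref{T:main}]
Lift $\tau$ to a resolution $0\to M_1\to M_0\to M\to0$. By Proposition \ref{P:complex}(2), the classes in the theorem are the quotients of those for $M_0$ by those for $M_1$. Adding to $M_j$ a projective module with $\tau=0$ changes none of them. So we may replace $M_0$ and $M_1$ by free modules of the same rank $m$. Then $\tau$ acts on $M_j$ by
\[y\mapsto\Bigl(\sum_{i=1}^sa_{ij}\otimes\alpha_i\Bigr)y^{(1)},\qquad a_{ij}\in\cO_F,\quad\alpha_i\in\Mat_m(\Lambda),\]
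where $y^{(1)}$ is obtained by applying Frobenius to the factor $\cO_F$.

For $j=0,1$, let $\mathbf M_j=\cO_F\otimes\cF$, with $\tau y=(\sum_ia_{ij}\otimes x_i)\,y^{(1)}$. The morphism $\alpha:\cF\to\Mat_m(\Lambda)$, $x_i\mapsto\alpha_i$, makes $\Lambda^m$ a bimodule, and $\mathbf M_j\otimes_\cF\Lambda^m=M_j$.

After applying $\varepsilon$, the map $\tau$ on $\mathbf M_j$ becomes zero, so the quotient of volumes and the Euler factors become trivial. By Proposition \ref{P:lift}, there are normalized elements $R_j$ and $g_{j,v}$ with
\[\partial R_j=\chi(\mathbf M_j),\qquad\partial g_{j,v}=\cE(\mathbf M_j/v).\]
Let $\sigma$ be a test representation. The base change of $\mathbf M_j$ along $\sigma$ has the form required in Proposition \ref{P:onevar}. That proposition, together with Proposition \ref{P:complex}(3), gives
\begin{equation}\label{E:tests}
\det\sigma(g_{j,v})\equiv1\bmod\fm^{N_v},\qquad\det\sigma(R_j)=\prod_v\det\sigma(g_{j,v}).
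\end{equation}
By Proposition \ref{P:detect}, we may multiply $g_{j,v}$ by some $\psi(y)^{-1}$ so that $g_{j,v}\equiv1\bmod\fm^{N_v}$. This changes neither its class in $K_1$ nor its determinants.

Put $g_v=g_{0,v}\,g_{1,v}^{-1}$. Since $N_v\to\infty$, the product $g=\prod_vg_v$ converges in $\cF^\circ$ for every enumeration of the primes. By \eqref{E:tests}, the normalized element $R_0R_1^{-1}g^{-1}$ has determinant $1$ in every test representation. By Proposition \ref{P:detect} with $N=\infty$, it is of the form $\psi(y)$. Hence
\[\partial g=\chi(\mathbf M_0)/\chi(\mathbf M_1)\quad\text{in }\cK(\cF).\]
The morphism $\alpha$ extends to a continuous map $\cF^\circ\to\Mat_m(\Lambda^\circ)$. By Proposition \ref{P:complex}(3), the matrices $\theta_v=\alpha(g_v)$ have all the required properties.
\end{proof}

\begin{remark}\label{R:FMM}
Let $A=\Fq[t]$. The operator $(t-d\phi_t)(t-\phi_t)^{-1}$ on $(\mathbf M_j/v)^n\otimes_\cF\cF_\infty$ is normalized and has boundary $\cE(\mathbf M_j/v)$. We may take $g_{j,v}$ in its class. For a taming module, the class of $\theta_v$ in $K_1(k_\infty[G])$ is then the quotient of characteristic classes used in \cite{FMM}. For abelian $G$, its determinant is the Euler factor of \cite{FGHP,GP}.
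\end{remark}

\subsection{Wildly ramified extensions}

\begin{proof}[Proof of Theorem \ref{T:wild}]
(1) Choose a normal basis generator $\eta\in\cM$ of $K/F$, and put $\mathcal N=\cO_F[G]\eta$. This submodule has finite index in $\cM$ and is free over $\Fq[G]$. Since $\Fq[G]$ is noetherian and self-injective, $\mathcal N$ is injective. So
\begin{equation}\label{E:split}
\cM\simeq\mathcal N\oplus\cM/\mathcal N\quad\text{as $\Fq[G]$--modules},
\end{equation}
and $\Fq[G]\oplus\cM/\mathcal N$ is adapted to $\cM$. Taking direct sums, we obtain a module adapted to any given finite set of lattices.

Let $X$ be adapted to $\cM$. The functor $\Hom_G(X,-)$ commutes with direct sums and sends $X$ to $\Lambda_X$. So $\cM_X$ is $\Lambda_X$--projective. So is $(\Fq[G])_X$, because $\Fq[G]$ is a summand of $\cM$. The module $\cM_X$ is finitely generated and torsion-free over $\cO_F$, and
\[F\otimes_{\cO_F}\cM_X=K_X\simeq F\otimes(\Fq[G])_X\]
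is projective over $F\otimes\Lambda_X$. By Lemma \ref{L:perfect}(1), $\cM_X$ has projective dimension at most $1$ over the noetherian ring $\cO_F\otimes\Lambda_X$. Hence it is a $\tau$--lattice, and $(\cM_X)_\infty=(K_\infty)_X$ by flatness. Theorem \ref{T:main} gives the formula.

(2) Filter $\cM_X/v$ by the images of the modules $(\fr_v^i)_X$, for $0\le i\le e_v$. All of these modules are $\Lambda_X$--projective. For $i<e_v$ this is the hypothesis on $X$, and $(\fr_v^{e_v})_X=v\cM_X$ is isomorphic to a summand of $\cM_X^2$. The graded pieces are therefore finite and perfect over $\Lambda_X$. For $i\ge1$ we have $\tau\fr_v^i\subseteq\fr_v^{i+1}$, so only the top piece contributes:
\[\cE(\cM_X/v)=\cE\bigl((\cO_K)_X/(\fr_v)_X\bigr).\]
To identify this piece with $(\kappa_v)_X$, it suffices to split $\cO_K\to\kappa_v$ over $\Fq[G]$.

Take $\eta\in\fr_v$ in \eqref{E:split}. It is then enough to split $\cO_K/\mathcal N\to\kappa_v$. The $v$--primary part of $\cO_K/\mathcal N$ is a quotient of $\cO_K/v^j\cO_K$ for large $j$. By Hensel's lemma, $\cO_K/v^j\cO_K\to\kappa_v$ has a unique $\Fq$--algebra section. By uniqueness this section is $G$--equivariant, and it induces the required splitting.

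(3) Composition gives a map $N_X\otimes_{\Lambda_X}\Hom_G(\rho,X)\to\Hom_G(\rho,N)$, natural in $N$. It is bijective for $N=X$, hence for summands of direct sums of copies of $X$, hence for $N=\cM$. As $\Hom_G(\rho,\cM)$ is torsion-free, Proposition \ref{P:complex}(3) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:nogo}]
Here $\cK(\Fq)=k_\infty^\times/\Fq^\times$. Let $v_0$ be wildly ramified, and let $H=\langle h\rangle$ be a subgroup of order $p$ of an inertia group above $v_0$. Choose $a\in\cO_F$ congruent to $1$ modulo $v_0$ and to $0$ modulo the other ramified primes. Define $E$ by $\phi_t=t+a\tau$.

A module $B$ which is free over $\Fq[H]$ has the functorial filtration $(h-1)^iB$, whose $p$ graded pieces are naturally isomorphic to $B^H$. So $\nu_{\{1\}}=\nu_H^p$. It is therefore enough to show that
\[\Theta^E(\cO_{K^H})^p\ne\Theta^E(\cO_K).\]
As in Lemma \ref{L:shrink}, the Euler factors depend only on the residue fields. We group them according to the primes $u$ of $\cO_{K^H}$.

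If $u$ is unramified in $K$, the same filtration on $\cO_K/u\cO_K$ shows that the two sides have the same factor at $u$. If $u$ is ramified in $K$, it is totally ramified. Hence the quotient of the two sides is
\[\prod_{u\text{ ramified in }K}\cE(\cO_{K^H}/u)^{p-1}.\]
The factors with $u\nmid v_0$ are trivial, because $a\in u$. For $u\mid v_0$, the module $E$ reduces to the Carlitz module, whose Euler factor is $f/(f-1)$. Here $f\in A$ is the monic norm of any prime of $\cO_K$ above $v_0$. At least one such $u$ occurs. The quotient is thus a positive power of $f/(f-1)$, which is not constant.
\end{proof}

\subsection{$L$--values at finite places}\label{S:finite}
Write $\Log=\sum l_i\tau^i$. The relation $T\Log=\Log\circ\,\phi_T$ shows by induction that $l_i\prod_{j=1}^i(T^{q^j}-T)$ is integral. Each $T^{q^j}-T$ is squarefree in $\Fq[T]$, so the $\fp$--adic norm of $l_i$ grows at most exponentially in $i$. Hence $\Log$ converges $\fp$--adically on $E(\fp\cO_K)$. The scalar action and the Lie action define the same $\fp$--adic topology, since they agree on $p^n$--th powers. As $E(\cO_K/\fp\cO_K)$ is finite, $\Log$ extends uniquely to an $A[G]$--linear map
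\[\Log_\fp:E(\cO_K)\to\Lie_E(K)\otimes_kk_\fp.\]

\begin{proof}[Proof of Theorem \ref{T:finite}]
Let $\cM'$ be a taming module. These exist over any Dedekind domain with fraction field $F$, by \cite[\S2]{GP}. Put $\cM=\fp\bigl(\prod_{v\in S}v\bigr)\cM'$. Let $\Lambda=\Fq[G][z]$ and $M=\cM[z]$, with $\tau$ acting as $z$ times the Frobenius. This is a projective $\tau$--lattice, and we apply Theorem \ref{T:main} to it.

For $v\in S$, the map $\tau$ is zero on $M/v$, so $\det\theta_v=1$ by \eqref{E:discrete}. For $v\notin S$ we have $M/v=B_v$, and we put $P_v=\det\theta_v^{-1}$. It lies in $k[G][z]$, because $\Lie_E(B_v)$ is killed by a nonzero element of $A$. If $c_1,\dots,c_{j-1}$ are integral at $v$, then $\Exp$ identifies $\Lie_E(B_v/z^j)$ with $E(B_v/z^j)$. In that case $P_v\equiv1\bmod z^j$, by \eqref{E:discrete}. So $P_v(0)=1$, and $\Theta_S(z)$ converges in $k[G][[z]]$. It equals $\prod_v\det\theta_v\in\Lambda^\circ$, which generates $\Det\chi(M)$. In particular, $\Theta_{S,\infty}$ exists and is a unit.

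For each maximal ideal $\mathfrak n$ of $\Lambda$, we have $C(M)\Lot_\Lambda\Lambda/\mathfrak n\simeq C(M/\mathfrak nM)$. This is a complex over the Dedekind domain $A\otimes\Lambda/\mathfrak n$, with cohomology in degrees $0,1$ and with torsion-free $H^0$. Hence $C(M)$ has Tor-amplitude in $[0,1]$. We represent it by a complex $P^0\xrightarrow{d}P^1$ of finitely generated projective $\Lambda_A$--modules, with $P^1$ free. Then $k\otimes_AP^0$ has constant rank, and so it is free over $k[G][z]$.

The complex $C(M)$ is quasi-isomorphic to $\Lie_E(M_\infty)\oplus E(M)\to E(M_\infty)$, with differential $(y,y')\mapsto\Exp y-y'$. A quasi-isomorphism from $P^\bullet$ to the latter consists of $\Lambda_A$--linear maps
\[\lambda:P^0\to\Lie_E(M_\infty),\qquad e:P^0\to E(M),\qquad h:P^1\to E(M_\infty),\]
with $\Exp\circ\lambda=e+hd$. Embed $M_\infty$ in $K_\infty[[z]]$, where $\Log$ converges $z$--adically. There we have $\lambda=\Log\circ\,e+\Log\circ\,h\circ d$. Taking determinants in bases of the $k\otimes_AP^i$ and in the fixed basis of $\Lie_E(K)$, we get
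\[\Delta(z):=\det(d,\lambda)=\det(d,\Log\circ\,e)\in k[G][[z]].\]
Both $\Delta$ and $\Theta_S$ generate $k\cdot\Det\chi(M)$. So $\Delta(z)=a(z)\Theta_S(z)$ for some $a\in k[G][z]^\times$.

Since $\cM\subseteq\fp\cO_K$, the entries of $\Log\circ\,e$ converge $\fp$--adically at $z=1$. Hence so do $\Delta$ and $\Theta_S$, and
\begin{equation}\label{E:two}
\Delta(1)_\infty=a(1)\,\Theta_{S,\infty},\qquad\Delta(1)_\fp=a(1)\,\Theta_{S,\fp}.
\end{equation}
At $z=1$, the complex $P^\bullet$ represents $C(\cM)$, whose $H^1$ is finite. So $d(1)$ is surjective over $k[G]$. The map $\lambda(1)$ identifies its kernel with $k\cdot U(E/\cM)=k\cdot U(E/\cO_K)$, which is therefore free of rank $r$. On the kernel of $d(1)$ we have $e(1)=\Exp\circ\lambda(1)$.

Choose a $k[G]$--basis $u_1^0,\dots,u_r^0$ of this space inside $U(E/\cM)$. After a change of basis over $k[G]$, we may assume that the basis of $k\otimes_AP^0$ specializes at $z=1$ to lifts of the basis of $k\otimes_AP^1$, followed by the $u_i^0$. Both matrices are then block triangular at $z=1$, and
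\[\Delta(1)_\infty=\det(u_i^0),\qquad\Delta(1)_\fp=\det(\Log_\fp\Exp u_i^0).\]
By \eqref{E:two}, the theorem holds for the $u_i^0$, with $c=a(1)$. For arbitrary $u_i$, both determinants are multiplied by the determinant of the matrix over $k[G]$ which expresses the $u_i$ in the basis $(u_i^0)$. The element $c$ is unique because $\Theta_{S,\infty}$ is a unit.
\end{proof}

\end{document}
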